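\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{The spectrum of R-modes of slowly rotating relativistic stars: the constrained system and a sharp criterion for instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spectrum of Kojima's equations for axial perturbations of a slowly and uniformly rotating relativistic star, including gravitational radiation and the constraint. The evolution is well posed and preserves the constraint. There is {\it no continuum of unstable eigenvalues}. For small angular velocity $\Omega$, stability is decided by a number $\kappa_l$ which depends only on $l$ and on the non-rotating star. If $\kappa_l<1$, no solution grows exponentially. If $\kappa_l>1$, there is {\it exactly one} unstable eigenvalue for each $m\neq0$. It is simple, and its growth rate is asymptotic to an explicit positive multiple of $\Omega^{2l+2}$. If the surface density is positive, the second case occurs for every $l$. If it is zero, only finitely many multipoles are unstable, uniformly for small $\Omega$. The criterion and the growth rate are unaffected by a class of conservative higher order corrections.
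\end{abstract}

\section{Introduction}

Andersson \cite{andersson} and Friedman and Morsink \cite{fm} found that the emission of gravitational waves destabilizes the r-modes of a rotating star. The usual estimate of the growth rate, which is proportional to $\Omega^{2l+2}$, combines a Newtonian mode with a multipole formula \cite{lom}. In general relativity the instability is inferred from the sign of the canonical energy \cite{friedman,fm}, an argument that does not produce an exponentially growing solution. Growth rates have been computed numerically \cite{lfa}, recently also for rapid rotation \cite{gao,thakur}.

The basic relativistic model consists of Kojima's axial equations \cite{kojima0}. They are of first order in $\Omega$, and the coupling to polar perturbations is omitted. Their low-frequency approximation has a band of continuous spectrum \cite{kojima,bk}. A discrete mode outside the band was found for stars of uniform density \cite{laf}, but not for many polytropes \cite{yoshida,rk1}. With radiation included, the computations of Yoshida and Futamase \cite{yf} and of Ruoff and Kokkotas \cite{rk2} show a growing mode for stars of the first kind and none for those of the second. To our knowledge neither observation has been proved.

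The mathematical study of the radiating system was begun by Beyer \cite{beyer}. He considered the evolution equations without the constraint and reported a continuum of unstable eigenvalues, caused by a term of second order in $\Omega$. He left open whether the evolution is well posed, how the constraint affects the spectrum, and whether a statement on stability can survive second order corrections.

Here we treat the complete constrained system in the form given in \cite{rk1,rk2}. Theorem~\ref{t:group} shows, for every $\Omega$, that it is well posed and that its unstable spectrum is discrete. The main result, Theorem~\ref{t:main}, gives the {\it whole spectrum} for small $\Omega$ together with the growth rate. Only a threshold case is excluded, which for a given star concerns at most one $l$. Theorem~\ref{t:all} counts the unstable modes of all multipoles simultaneously. In Section~\ref{s:disc} we consider second order corrections and trace the continuum in \cite{beyer} to a sign in one coefficient.

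\section{Mathematical Introduction}

The generator of time evolution is not self-adjoint, and it couples two continua. Gravitational waves have all real frequencies and positive energy. The fluid shells have frequencies in a band of width $O(\Omega)$ and negative energy. For $\Omega\to0$ the band shrinks to the frequency zero, so the perturbation theory of isolated eigenvalues does not apply. The main difficulty is to exclude that eigenvalues emerge from the band, in particular from its ends.

For this purpose we prove a bound on the inverse of the low-frequency operator which is {\it uniform up to the band}. Such limiting absorption principles are known for Rayleigh's equation \cite{wzz}, whose similarity to the present problem was noticed in \cite{kojima}. Our proof is direct and covers the centre of the star and a jump of the density at the surface. We also use the Birman-Schwinger principle, Jacobi's factorization by a positive solution, and the Jost solutions of potential scattering \cite{newton}. Conventions and two auxiliary lemmas are given in the Appendix.

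\section{Kojima's Equations for R-modes}

The background metric is
\[
-e^{\nu}dt^2+e^{\lambda}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2)-2\omega r^2\sin^2\theta\,dt\,d\varphi ,
\]
where $\nu,\lambda$, the density $\rho$ and the pressure $p$ describe a regular static star of radius $R$ and mass $M$. {\it We assume that $w:=\rho+p$ is H\"older continuous on $[0,R]$ and positive on $[0,R)$.} It vanishes for $r>R$, and $w(R)$ denotes the limit from inside. This includes the polytropes of finite radius and the stars of uniform density. Define
\[
c:=e^{(\nu-\lambda)/2},\quad g:=r^4e^{-(\nu+\lambda)/2},\quad \beta:=\frac{16\pi wr^4}{c},\quad x:=\int_0^r\frac{dr}{c}.
\]
Let $\Omega>0$ and write $\varpi:=\Omega-\omega=\Omega v$. Then $v$ is the regular solution of Hartle's equation \cite{hartle}
\begin{equation}\label{hartle}
(gv')'=q:=\beta v,\qquad v(\infty)=1 .
\end{equation}
It is independent of $\Omega$ and strictly increasing, with $0<v_0:=v(0)<v_R:=v(R)<1$. We put $S:=g\varpi'$, so that $S'=\beta\varpi$. Outside the star $c=1-2M/r$, $g=r^4$, $\omega=2J/r^3$ and $S=6J$, where $J$ is proportional to $\Omega$.

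For $l\ge2$ and $|m|\le l$ let
\[
\Lambda:=l(l+1),\quad n:=\Lambda-2,\quad a:=2m/\Lambda,\quad b:=m\Omega-a\varpi,\quad D:=\partial_t+im\omega .
\]
Note that $m^2\le n$ and $m=a+an/2$. The evolution equations are
\begin{equation}\label{evol}
\begin{aligned}
DV&=cr^2(\Phi'-P/g), &\qquad \frac{r^2}{c}D\Phi&=V'+\frac{ia}{2}(\varpi'P+S'y),\\
DP&=nV-iaS\Phi, & \partial_ty&=-iby-ia\varpi\Phi\quad(r<R),
\end{aligned}
\end{equation}
and the constraint is
\begin{equation}\label{constr}
\C:=P'-\frac{nr^2}{c}\Phi+\frac{iaS}{cr^2}V-\beta y=0 .
\end{equation}
These are equations (7)--(10) and (12) of \cite{rk2}, with no term dropped. In the variables used there, $V=V_4$, $\Phi=cK_6/r^2$, $P=r^2K_3$ and $y=cu_3/r^2$. The Regge-Wheeler metric functions are $h_0=r^2\Phi$ and $h_1=V/c$, and $y$ describes the fluid velocity. Complex conjugation replaces $m$ by $-m$. From now on we take $m>0$; for $m=0$ the generator below is self-adjoint.

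\subsection{The Low-Frequency Approximation}

For a time dependence $e^{-i\sigma t}$ we write
\begin{equation}\label{alpha}
\sigma=(m-a\alpha)\Omega,\qquad \gamma:=\Im\sigma=-a\Omega\Im\alpha .
\end{equation}
Thus $\sigma-b=a\Omega(v-\alpha)$, and instability means $\gamma>0$. The master equation of \cite{kojima} is
\begin{equation}\label{master}
-(g\Phi')'+\frac{nr^2}{c}\Phi+\frac{q}{v-\alpha}\Phi=0 .
\end{equation}
It is singular for $\alpha$ in the band $\Sigma:=[v_0,v_R]$. Let $\V$ be the Hilbert space of locally absolutely continuous functions on $(0,\infty)$ with
\[
\|\Phi\|^2:=\int_0^\infty\Big(g|\Phi'|^2+\frac{nr^2}{c}|\Phi|^2\Big)dr<\infty ,
\]
and let $\V_R:=\{\Phi\in\V:\Phi(R)=0\}$. For $\alpha\notin\Sigma$ the solutions of (\ref{master}) in $\V$ make up the kernel of the form
\[
Q_\alpha(\Phi,\Psi):=\langle\Phi,\Psi\rangle+B_\alpha(\Phi,\Psi),\qquad B_\alpha(\Phi,\Psi):=\int_0^R\frac{q\,\Phi\bar\Psi}{v-\alpha}\,dr .
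\]
The number that will decide stability is
\begin{equation}\label{kappa}
\kappa_l:=\sup_{\|\Phi\|=1}\int_0^R\frac{q\,|\Phi|^2}{v_R-v}\,dr\ \in(0,\infty].
\end{equation}
It depends neither on $m$ nor on $\Omega$.

\section{The Evolution Equations and the Constraint}

We take the data
\[
u=(u_1,u_2,u_3,u_4):=\big(\sqrt n\,V/r,\ \sqrt n\,r\Phi,\ e^{\nu/2}P/r^2,\ \sqrt{c\beta}\,y\big)
\]
from $X:=L^2((0,\infty),dr/c)^3\times L^2((0,R),dr/c)$. Put
\[
N:=\sqrt n\,e^{\nu/2}/r,\qquad \tau_3:=re^{-\lambda/2}\varpi',\qquad\tau_4:=\sqrt{16\pi w}\,r\varpi ,
\]
so that $gN^2=ncr^2$. Then (\ref{evol}) reads $i\partial_tu=Hu$, where
\begin{equation}\label{H}
Hu:=\begin{pmatrix}
m\omega u_1+i(\partial_x-c/r)u_2-iNu_3\\
m\omega u_2+i(\partial_x+c/r)u_1-\frac12a\sqrt n\,(\tau_3u_3+\tau_4u_4)\\
m\omega u_3+iNu_1+a\tau_3u_2/\sqrt n\\
bu_4+a\tau_4u_2/\sqrt n
\end{pmatrix}.
\end{equation}
The domain of $H$ consists of all $u\in X$ with $Hu\in X$ in the sense of distributions. We regard $\C u$ as a functional on the $H^1$ functions of compact support in $(0,\infty)$. Then $X_c:=\{u\in X:\C u=0\}$ is a closed subspace. Let $H_c$ be the restriction of $H$ to $X_c$.

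\begin{theorem}\label{t:group}
For every $\Omega$ the following holds.
\begin{enumerate}
\item[(i)] $-iH$ generates a strongly continuous group which leaves $X_c$ invariant. It satisfies $\|e^{-itH}\|\le e^{C\Omega|t|}$ with $C$ independent of $l,m,\Omega$.
\item[(ii)] $H$ and $H_c$ have the same spectrum. It consists of $\mathbb R$ and of a set of isolated non-real eigenvalues of finite algebraic multiplicity, which is invariant under complex conjugation. The generalized eigenvectors for these eigenvalues lie in $X_c$.
\item[(iii)] On $X$ and on $X_c$, $\lim_{t\to\infty}t^{-1}\log\|e^{-itH}\|$ equals the supremum of $\Im\sigma$ over the spectrum.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For $\Omega=0$, $H$ is the adjoint of its symmetric restriction to test functions. For $u,\tilde u$ in its domain the boundary form $u_1\bar{\tilde u}_2+u_2\bar{\tilde u}_1$ has limits at $0$ and $\infty$. By the third row of (\ref{H}), $u_1/r$ and $\tilde u_1/r$ are square integrable. So the boundary form divided by $r$ is integrable, and both limits vanish. Hence this operator is self-adjoint. For general $\Omega$, the relation $m=a+an/2$ gives
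\[
H=H_s+K,\qquad Ku:=\frac m{\sqrt n}\,(0,0,\tau_3u_2,\tau_4u_2),
\]
where $H_s$ differs from the previous operator by a bounded symmetric one. Since $\|K\|\le C\Omega$, the group exists and has the stated bound.

If the time derivatives are given by (\ref{evol}), then $D(P')=(DP)'+im\varpi'P$ and (\ref{hartle}) yield
\[
D\C=i\,(m-a-an/2)(\varpi'P+S'y)=0 .
\]
In other words,
\begin{equation}\label{prop}
\C(H-\sigma)u=(m\omega-\sigma)\,\C u .
\end{equation}
Therefore $X_c$ is invariant under the resolvent at non-real points, and hence under the group. It also contains all generalized eigenvectors for non-real eigenvalues.

(ii) The graph norm of $H_s$ controls $u_2$ in $H^1_{\rm loc}$, and $\tau_3,\tau_4$ tend to zero at $0$ and $\infty$. So $K$ is compact relative to $H_s$. The analytic Fredholm theorem, applied to $1+K(H_s-\sigma)^{-1}$ in both half-planes, shows that the non-real spectrum is discrete. By (\ref{prop}) it is the same for $H_c$. It is invariant under conjugation because $H$ commutes with $u\mapsto(-\bar u_1,\bar u_2,\bar u_3,\bar u_4)$.

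For real $\sigma\ne0$ let $f_k:=k^{-1/2}\chi(x/k)e^{i\sigma x}$ with $0\ne\chi\in C_0^\infty(1,2)$. Put $P=rf_k$, $V=-i\sigma P/n$, $y=0$, and define $\Phi$ by (\ref{constr}). Then $u\in X_c$ and $u=i\sigma n^{-1/2}f_k\,(-1,1,0,0)+O(1/k)$ in $H^1$. Hence $(H-\sigma)u\to0$ for $k\to\infty$, while $\|u\|$ has a positive limit. As spectra are closed, both contain $\mathbb R$.

(iii) Let $\Im\sigma\ge\gamma_1>0$ and $u=(H_s-\bar\sigma)^{-1}f$, so that $\|u\|\le\|f\|/\gamma_1$. Since $\tau_3N$ is bounded, the last two rows of $(H_s-\bar\sigma)u=f$ give $|\sigma|\,\|\tau_3u_3+\tau_4u_4\|\le C\|f\|$. Thus
\[
\|(H_s-\sigma)^{-1}K\|=\|K^*(H_s-\bar\sigma)^{-1}\|\le C/|\sigma| .
\]
Consequently $(H-\sigma)^{-1}$ is uniformly bounded on every half-plane $\Im\sigma\ge\gamma_1$ that is free of spectrum. The Gearhart-Pr\"uss theorem gives the claim.
\end{proof}

\section{Asymptotics of the Homogeneous Solutions}

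Let $\sigma$ be non-real, $s:=\sigma-m\omega$ and $V=:icr^2Y$. The constraint and the first, third and fourth rows of $Hu=\sigma u$ are equivalent to $y=a\varpi\Phi/(\sigma-b)$ and
\begin{equation}\label{mode}
\Phi'=\frac Pg+sY,\qquad P'=\Big(\frac{nr^2}c+\frac q{v-\alpha}\Big)\Phi+aSY,\qquad gN^2Y=aS\Phi-sP .
\end{equation}
The second row then follows from (\ref{prop}). So the eigenvectors are the solutions of this system of two ordinary differential equations for which
\[
\mathcal E:=|P|^2/g+nr^2|\Phi|^2/c+gN^2|Y|^2
\]
is integrable. Note that $2|YP|\le\mathcal E/N$. From (\ref{mode}) we obtain
\begin{equation}\label{ident}
(\bar\Phi P)'=\mathcal E+2\bar s\,\Re(\bar YP)+(\bar\sigma-b)\,\mathcal N,\qquad \mathcal N:=\frac{q|\Phi|^2}{a\Omega|v-\alpha|^2}.
\end{equation}

Outside the star $q=0$, and (\ref{mode}) makes sense for all $\sigma$ and all $\Omega\ge0$. There we put $\eta:=6aJ/n$, $\hat r^2:=r^2+\eta^2/r^2$ and $P=:\hat r\psi$. Elimination of $Y$ and $\Phi$ gives
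\begin{equation}\label{schr}
n\hat r^2\Phi=\partial_xP+\eta sP/r^2,\qquad \psi_{xx}+\sigma^2\psi=U\psi ,
\end{equation}
where
\begin{align*}
U&=\sigma^2-s^2+\hat r\,\partial_x^2\frac1{\hat r}+\frac{nc\hat r^2}{r^4}-\hat r^2\partial_x\frac{\eta s}{r^2\hat r^2}\\
&=c\Big(\frac\Lambda{r^2}-\frac{6M}{r^3}\Big)+W_0+\sigma W_1 .
\end{align*}
The functions $W_0,W_1$ are real and independent of $\sigma$. For $\Omega\le1/R$ they satisfy, uniformly in $l$ and $m$,
\begin{equation}\label{W}
|W_0|+r|W_0'|\le Cm^2\Omega^2r^{-6},\qquad |W_1|+r|W_1'|\le Cm\Omega r^{-3}.
\end{equation}

\begin{lemma}\label{l:jost}
For $\gamma\ge0$ and $0\le\Omega\le1/R$ there is a solution $(\Phi_+,P_+)$ of (\ref{mode}) on $[R,\infty)$, continuous in $(\sigma,\Omega)$ and holomorphic for $\gamma>0$, with the following properties.
\begin{enumerate}
\item[(i)] For $\gamma>0$ it decays exponentially, locally uniformly in $\sigma$, and spans the solutions with integrable $\mathcal E$.
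\item[(ii)] For $\sigma=\Omega=0$ we have $r^{l+2}\Phi_+\to-1/(l+2)$ at infinity and $\Phi_+(R)\ne0$. Thus $\Gamma(\sigma,\Omega):=P_+(R)/\Phi_+(R)$ is continuous near $(0,0)$.
\item[(iii)] $\Im\Gamma<0$ for real $\sigma>0$.
\item[(iv)] If $\Omega\to0$ and $\sigma/\Omega\to\hat\sigma>0$, then
\[
|\Phi_+(R)|^2\,\Im\Gamma=-\frac{(\hat\sigma\Omega)^{2l+1}}{n\,[(2l-1)!!]^2}\,(1+o(1))+O(\gamma\Omega).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
With spherical Hankel and Bessel functions define
\[
\psi_\sigma(x):=\frac{i\sigma^{l+1}x\,h^{(1)}_l(\sigma x)}{(2l-1)!!},\qquad \varphi_\sigma(x):=(2l-1)!!\,\sigma^{-l}x\,j_l(\sigma x).
\]
They solve the equation for $\psi$ with $\Lambda/x^2$ in place of $U$. They are entire in $\sigma$, have Wronskian $1$, and $\psi_0=x^{-l}$. With the increasing function $d(x):=x/(1+|\sigma|x)$, their behaviour for small and large $\sigma x$ gives
\[
|\psi_\sigma|+d\,|\partial_x\psi_\sigma|\le Ce^{-\gamma x}d^{-l},\qquad|\varphi_\sigma|+d\,|\partial_x\varphi_\sigma|\le Ce^{\gamma x}d^{\,l+1}.
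\]
Since $x=r+2M\log r+O(1)$, we have $\widetilde U:=U-\Lambda/x^2=O(x^{-5/2})$ for bounded $\sigma$. Consider the Volterra equation
\[
\psi_+(x)=\psi_\sigma(x)+\int_x^\infty\big[\psi_\sigma(x)\varphi_\sigma(x_1)-\varphi_\sigma(x)\psi_\sigma(x_1)\big]\widetilde U(x_1)\psi_+(x_1)\,dx_1 .
\]
Written for $e^{\gamma x}d^{\,l}\psi_+$, it has a kernel bounded by $Cd(x_1)|\widetilde U(x_1)|\le Cx_1^{-3/2}$. So the iteration converges uniformly. This gives the stated dependence on the parameters and
\begin{equation}\label{jost}
|\psi_+-\psi_\sigma|+d\,|\partial_x(\psi_+-\psi_\sigma)|\le Cx^{-1/2}e^{-\gamma x}d^{-l}.
\end{equation}

For $\gamma>0$, constancy of the Wronskian forces $|\psi|+|\psi_x|\ge e^{\gamma x}/C$ for every solution independent of $\psi_+$. This proves (i). The limit in (ii) follows from (\ref{schr}) and (\ref{jost}), and (\ref{ident}) gives $-\bar\Phi_+P_+(R)=\int_R^\infty\mathcal E\,dr>0$ for $\sigma=\Omega=0$.

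By (\ref{schr}),
\[
-n\Im(\bar\Phi P)=\Im(\bar\psi\psi_x)+\gamma\eta|\psi|^2/r^2 .
\]
For real $\sigma$ we have $\Im(\bar\psi_\sigma\partial_x\psi_\sigma)=\sigma^{2l+1}/[(2l-1)!!]^2$. For $\sigma>0$ the constant $\Im(\bar\psi_+\partial_x\psi_+)$ has the same value by (\ref{jost}), which proves (iii).

For (iv) we evaluate at $x=1/\Omega$. By (\ref{jost}) and $\psi_\sigma(x)=\Omega^l\psi_{\sigma/\Omega}(\Omega x)$, the quantity $\Im(\bar\Phi_+P_+)$ has the claimed form at that point. By (\ref{ident}) its derivative is $-2\gamma\Re(\bar Y_+P_+)$. For $x\le1/\Omega$ we have $P_+=O(r^{1-l})$ and $\Phi_+=O(r^{-l-2})$, hence $Y_+=O(\Omega r^{-l-1})$. So the value at $R$ differs by $O(\gamma\Omega)$.
\end{proof}

\section{Reduction to the Interior of the Star}

We first confine the unstable eigenvalues to the frequency range of the r-modes.

\begin{lemma}\label{l:bound}
Let $\Omega\le1/R$ be so small that $r\omega e^{-\nu/2}\le1/2$ everywhere. Then, for all $l$ and $m$, every eigenvalue with $\gamma>0$ satisfies
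\[
|\alpha|\le C_0:=1+(24\pi\sup r^2w)^{1/2}.
\]
\end{lemma}
\begin{proof}
Integrate (\ref{ident}) over $(0,\infty)$. The right side is integrable by Lemma~\ref{l:jost}(i), and the boundary terms vanish because $|\Phi P|/r\le C\mathcal E$. The imaginary part gives $\int(2\Re(\bar YP)+\mathcal N)=0$. Since $m\omega/N\le1/2$, it follows that
\[
\int\mathcal E=\int\big(2m\omega\Re(\bar YP)+b\,\mathcal N\big)\le\frac12\int\mathcal E+m\Omega\int\mathcal N .
\]
Hence $\Phi\ne0$ and $n\int r^2|\Phi|^2/c\le\Lambda\int q|\Phi|^2/|v-\alpha|^2$. Now $q\le16\pi wr^4/c$ and $\Lambda/n\le3/2$ give ${\rm dist}(\alpha,\Sigma)^2\le24\pi\sup r^2w$.
\end{proof}

For $|\alpha|\le C_0+1$ we have $|s|/N\le C\Omega r$, uniformly in $l$ and $m$. For small $\Omega$ we can therefore solve (\ref{mode}) inside the star for
\begin{equation}\label{YP}
Y=-\frac{s\Phi'-a\varpi'\Phi}{N^2-s^2},\qquad P=g(\Phi'-sY).
\end{equation}
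Define on $\V$ the forms
\begin{align*}
E_{\alpha,\Omega}(\Phi,\Psi)&:=\int_0^Rg\,\frac{(s\Phi'-a\varpi'\Phi)(s\bar\Psi'-a\varpi'\bar\Psi)}{N^2-s^2}\,dr,\\
\Q_{\alpha,\Omega}(\Phi,\Psi)&:=(Q_\alpha+E_{\alpha,\Omega})(\Phi,\Psi)+\big[\Gamma(0,0)-\Gamma(\sigma,\Omega)\big]\Phi(R)\bar\Psi(R).
\end{align*}
With $C$ independent of $l$ and $m$,
\begin{equation}\label{Ebound}
|E_{\alpha,\Omega}(\Phi)|\le C\Omega^2\int_0^R(r^4|\Phi'|^2+r^2|\Phi|^2)\,dr .
\end{equation}
In particular:
\begin{itemize}
\item[(E)] $E_{\alpha,\Omega}$ is holomorphic for $|\alpha|<C_0+1$, is Hermitian for real $\alpha$, and tends to zero in norm for $\Omega\to0$, uniformly in $\alpha$.
\end{itemize}

\begin{lemma}\label{l:red}
Let $\Omega$ be small, $|\alpha|\le C_0$ and $\Im\alpha<0$. Then the kernel of $H-\sigma$ is isomorphic to the kernel of $\Q_{\alpha,\Omega}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:jost}, the eigenvectors correspond to the solutions of (\ref{mode}) on $(0,R)$ with integrable $\mathcal E$ and $P(R)=\Gamma(\sigma,\Omega)\Phi(R)$. By (\ref{YP}), integrability of $\mathcal E$ is equivalent to that of $r^4|\Phi'|^2+r^2|\Phi|^2$. Insert (\ref{mode}) and (\ref{YP}) into $(P\bar\Psi)'$ and integrate. This shows that the equations together with the boundary condition are equivalent to
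\[
\int_0^R\Big(g\Phi'\bar\Psi'+\frac{nr^2}c\Phi\bar\Psi\Big)dr+(B_\alpha+E_{\alpha,\Omega})(\Phi,\Psi)=\Gamma(\sigma,\Omega)\Phi(R)\bar\Psi(R)
\]
for all $\Psi\in\V$. Extend $\Phi$ continuously to $r>R$ by a multiple of $\Phi_+|_{\sigma=\Omega=0}$. Every element of the kernel of $\Q_{\alpha,\Omega}$ has this form outside the star. The exterior then contributes $-\Gamma(0,0)\Phi(R)\bar\Psi(R)$ to $\langle\Phi,\Psi\rangle$, and the condition becomes $\Q_{\alpha,\Omega}(\Phi,\Psi)=0$.
\end{proof}

\section{The Inverse of the Low-Frequency Operator}

For real $\alpha>v_R$ the form $Q_\alpha$ is coercive on $\V_R$ by Lemma~\ref{l:coer}. So there is a unique $\Phi_\alpha\in\V$ with $\Phi_\alpha(R)=1$ and $Q_\alpha(\Phi_\alpha,\Psi)=0$ for all $\Psi\in\V_R$. We define $\Delta(\alpha)$ by
\begin{equation}\label{Delta}
Q_\alpha(\Phi_\alpha,\Psi)=\Delta(\alpha)\bar\Psi(R),\qquad\Psi\in\V .
\end{equation}
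The kernel of $Q_\alpha$ is non-trivial precisely if $\Delta(\alpha)=0$, and it is then spanned by $\Phi_\alpha$. That regular modes require $v_R<\alpha\le1$ was observed in \cite{laf,rk1}. The next lemma decides their existence and number.

\begin{lemma}\label{l:mode}
If $\kappa_l\le1$, then $\Delta$ has no zero in $(v_R,\infty)$. If $\kappa_l>1$, it has exactly one zero $\alpha_l$. This zero satisfies $\alpha_l<1$ and
\begin{equation}\label{I}
I_l:=\Delta'(\alpha_l)=\int_0^R\frac{q\,|\Phi_{\alpha_l}|^2}{(\alpha_l-v)^2}\,dr>0 .
\end{equation}
\end{lemma}
\begin{proof}
We have $\Delta(\alpha)-\Delta(\tilde\alpha)=(B_\alpha-B_{\tilde\alpha})(\Phi_\alpha,\Phi_{\tilde\alpha})$, and hence $\Delta'(\alpha)=\int_0^Rq|\Phi_\alpha|^2(\alpha-v)^{-2}dr>0$. Further, $\Delta(\alpha)$ is the minimum of $Q_\alpha(\Phi)$ subject to $\Phi(R)=1$. So $\Delta(1)>0$ by Lemma~\ref{l:coer}(i). By monotone convergence, some $Q_\alpha$ with $\alpha>v_R$ takes a negative value if and only if $\kappa_l>1$. Exactly in that case $\Delta$ is somewhere negative.
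\end{proof}

\begin{lemma}\label{l:lap}
Let $\kappa_l\ne1$ and $\delta>0$. There is $C$ such that
\[
\|\Phi\|\le C\|Q_\alpha\Phi\|,\qquad\Phi\in\V,
\]
for all non-real $\alpha$ with $|\alpha|\le C_0$ and, if $\kappa_l>1$, with $|\alpha-\alpha_l|\ge\delta$.
\end{lemma}
\begin{proof}
By compactness it suffices to prove the estimate for non-real $\alpha$ near an arbitrary point $\alpha_*\ne\alpha_l$.

{\it Case 1: $\alpha_*\notin\Sigma$.} Here $B_\alpha$ is norm continuous, and it is compact because $q=O(r^4)$. So it is enough that $Q_{\alpha_*}$ has trivial kernel. For non-real $\alpha_*$ this follows from
\begin{equation}\label{ImQ}
\Im Q_\alpha(\Phi)=\Im\alpha\int_0^R\frac{q|\Phi|^2}{|v-\alpha|^2}\,dr ,
\end{equation}
since $Q_\alpha(\Phi)=\|\Phi\|^2$ if $\Phi$ vanishes on $(0,R)$. For $\alpha_*<v_0$ the form is positive. For $\alpha_*>v_R$ we use Lemma~\ref{l:mode}.

{\it Case 2: $v_0\le\alpha_*<v_R$.} By Lemma~\ref{l:sing}, $Q_\alpha$ is uniformly bounded near $\alpha_*$. We use the variables $z,\xi,\phi,\tilde q$ defined in (\ref{logvar}) and put $\vartheta:=|\arg z|$. Let $\vartheta_0\le\pi/4$ be a positive number to be fixed below.

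If $\vartheta\ge\vartheta_0$, the values of $1/(v-\alpha)$ lie in a sector of opening $\pi-\vartheta_0$ which has the positive axis as an edge. So does $B_\alpha(\Phi)$, and hence $|Q_\alpha(\Phi)|\ge\sin\vartheta_0\,\|\Phi\|^2$.

If $\vartheta<\vartheta_0$, define $r_c$ by $v(r_c)=\Re\alpha$ and let $\xi_c:=\xi(r_c)$. On $[\xi_c-\vartheta,\xi_c]$ the function $\tilde q$ is bounded below and $|e^\xi-z|\le C\vartheta e^{\xi_c}$, while $|\Im z|\ge\vartheta e^{\xi_c}$. By (\ref{ImQ}), therefore,
\[
|\phi(\xi_c)|^2\le\frac2\vartheta\int_{\xi_c-\vartheta}^{\xi_c}|\phi|^2d\xi+2\vartheta\int_{\xi_c-\vartheta}^{\xi_c}|\phi_\xi|^2d\xi\le C|\Im Q_\alpha(\Phi)|+C\vartheta_0\|\Phi\|^2 .
\]
Fix $\chi\in C_0^\infty(0,\infty)$ with $\chi(1)=1$ and write $\Phi=\Phi_1+\Phi_2$ with $\Phi_2:=\Phi(r_c)\chi(r/r_c)$. By scaling, $\|\Phi_2\|\le C|\phi(\xi_c)|$, uniformly also for $r_c\to0$. Since $\Phi_1(r_c)=0$, Lemma~\ref{l:coer} gives
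\[
\|\Phi_1\|^2\le C\Re Q_\alpha(\Phi_1)\le C|Q_\alpha(\Phi)|+C\|\Phi_2\|(\|\Phi_1\|+\|\Phi_2\|).
\]
Altogether $\|\Phi\|^2\le C|Q_\alpha(\Phi)|+C\vartheta_0\|\Phi\|^2$ with $C$ independent of $\vartheta_0$. We choose $\vartheta_0\le1/(2C)$.

{\it Case 3: $\alpha_*=v_R$ and $w(R)=0$.} By Lemma~\ref{l:sing}(ii), $Q_\alpha$ converges in norm to $1-T$, where $T$ is compact, non-negative and of norm $\kappa_l$. If $\kappa_l<1$, then $1-T$ is invertible. Let $\kappa_l>1$. By Lemma~\ref{l:coer}, $1-T$ is positive definite on the hyperplane $\V_R$. So $T$ has only one eigenvalue in $[1,\infty)$, namely $\kappa_l$, and again $1-T$ is invertible.

{\it Case 4: $\alpha_*=v_R$ and $w(R)>0$.} By Lemmas \ref{l:sing}(ii) and \ref{l:coer}, $\Re Q_\alpha$ is uniformly coercive on $\V_R$ near $\alpha_*$. Write $\Phi=\Phi_1+\Phi(R)\chi(r/R)$. Test $Q_\alpha\Phi$ with $\Phi_1$ and with $\chi(r/R)$. Lemma~\ref{l:sing}(i) gives
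\[
\|\Phi_1\|\le C(\|Q_\alpha\Phi\|+|\Phi(R)|),\qquad L(\alpha)|\Phi(R)|\le C(\|Q_\alpha\Phi\|+\|\Phi\|).
\]
Since $L(\alpha)\to\infty$, the estimate follows.
\end{proof}

\section{The Unstable Spectrum}

If $\kappa_l>1$, let $A_l:=\lim_{r\to\infty}r^{l+2}\Phi_{\alpha_l}(r)$. This limit is real and non-zero by Lemma~\ref{l:jost}(ii). Like $\alpha_l$ and $I_l$, it is determined by $l$ and the non-rotating star.

\begin{theorem}\label{t:main}
Let $l\ge2$, $1\le m\le l$ and $\kappa_l\ne1$. There is $\Omega_0>0$ such that the following holds for $0<\Omega<\Omega_0$.
\begin{enumerate}
\item[(i)] If $\kappa_l<1$, the spectrum of $H_c$ is $\mathbb R$. For every $\varepsilon>0$ we have $\|e^{-itH_c}\|\le C_\varepsilon e^{\varepsilon t}$ for $t\ge0$.
\item[(ii)] If $\kappa_l>1$, the spectrum of $H_c$ is $\mathbb R\cup\{\sigma_\Omega,\bar\sigma_\Omega\}$, where $\sigma_\Omega$ is an algebraically simple eigenvalue. For $\Omega\to0$,
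\[
\frac{\sigma_\Omega}\Omega\to\hat\sigma:=m\Big(1-\frac{2\alpha_l}{l(l+1)}\Big)>0
\]
and
\begin{equation}\label{rate}
\Im\sigma_\Omega=\frac{2m}{l(l+1)}\,\frac{l+2}{l-1}\,\frac{\hat\sigma^{2l+1}}{[(2l-1)!!]^2}\,\frac{A_l^2}{I_l}\;\Omega^{2l+2}\,(1+o(1)).
\end{equation}
The exponential growth rate of $\|e^{-itH_c}\|$ equals $\Im\sigma_\Omega>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{t:group} and Lemmas \ref{l:bound} and \ref{l:red}, we have to find the $\alpha$ with $|\alpha|\le C_0$ and $\Im\alpha<0$ for which $\Q_{\alpha,\Omega}$ has a kernel. By (E) and the continuity of $\Gamma$, the difference $\Q_{\alpha,\Omega}-Q_\alpha$ tends to zero in norm, uniformly in $\alpha$. So Lemma~\ref{l:lap} proves (i). In case (ii) it shows that for each $\delta>0$ and small $\Omega$ all such $\alpha$ lie in the half-disc
\[
\mathcal D:=\{\alpha:|\alpha-\alpha_l|<\delta,\ \Im\alpha<0\}.
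\]

{\it Existence and uniqueness.} For small $\delta$ and $\Omega$, the real part of $Q_\alpha+E_{\alpha,\Omega}$ is coercive on $\V_R$ for $|\alpha-\alpha_l|\le2\delta$. Define $\Phi_{\alpha,\Omega}$ and $\Delta(\alpha,\Omega)$ for this form as in (\ref{Delta}). By (E), $\Delta(\cdot,\Omega)$ is holomorphic, is real on the real axis, and converges uniformly on this disc to the holomorphic extension of $\Delta$. We have
\begin{equation}\label{F}
\Q_{\alpha,\Omega}(\Phi_{\alpha,\Omega},\Psi)=F(\alpha)\bar\Psi(R),\qquad F(\alpha):=\Delta(\alpha,\Omega)+\Gamma(0,0)-\Gamma(\sigma,\Omega).
\end{equation}
The kernel is non-trivial precisely at the zeros of $F$, and it is then spanned by $\Phi_{\alpha,\Omega}$. The function $F$ is holomorphic in $\mathcal D$ and continuous on its closure.

Compare $F$ with $F_1(\alpha):=I_l\,(\alpha-\alpha_l+i\delta/4)$. Choose first $\delta$ and then $\Omega$ so small that $|F-I_l(\alpha-\alpha_l)|<I_l\delta/4$ on the arc of $\partial\mathcal D$. There $|F-F_1|<|F_1|$. On the diameter $\sigma$ is real and positive, and $\Gamma(0,0)$ is real. So Lemma~\ref{l:jost}(iii) gives $\Im F>0$ there, and also $\Im F_1>0$. Hence no convex combination of $F$ and $F_1$ vanishes on $\partial\mathcal D$. By the argument principle $F$ has exactly one zero $\alpha_\Omega$ in $\mathcal D$, and it is simple. As $\delta$ can be taken arbitrarily small, $\alpha_\Omega\to\alpha_l$.

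{\it Growth rate.} Since $\Delta(\cdot,\Omega)$ is real on the real axis and its derivative converges uniformly near $\alpha_l$, the equation $\Im F(\alpha_\Omega)=0$ reads
\[
(I_l+o(1))\Im\alpha_\Omega=\Im\Gamma(\sigma_\Omega,\Omega).
\]
By Lemma~\ref{l:jost}(ii), $1/\Phi_+(R)\to-(l+2)A_l$. So (\ref{alpha}) and Lemma~\ref{l:jost}(iv) give
\[
(I_l+o(1))\frac{\gamma}{a\Omega}=\frac{(l+2)^2A_l^2\,(\hat\sigma\Omega)^{2l+1}}{n\,[(2l-1)!!]^2}(1+o(1))+O(\gamma\Omega).
\]
The last term can be absorbed on the left. With $n=(l-1)(l+2)$ this is (\ref{rate}).

{\it Algebraic simplicity.} Let $u$ be the eigenvector belonging to $\Phi:=\Phi_{\alpha_\Omega,\Omega}$, and suppose that $(H-\sigma_\Omega)\tilde u=u$. Then $\tilde u\in X_c$, and its components solve the equations obtained by differentiating (\ref{mode}) with respect to $\sigma$. Outside the star $u$ is a multiple of the solution of Lemma~\ref{l:jost}, whose $\sigma$-derivative decays exponentially by Cauchy's estimate. So $\tilde u$ differs there from the same multiple of that derivative by a multiple of the solution itself. This gives $\tilde P(R)=\Gamma\tilde\Phi(R)+(\partial_\sigma\Gamma)\Phi(R)$. As in Lemma~\ref{l:red} we conclude that $\Q\tilde\Phi+(\partial_\sigma\Q)\Phi=0$. Subtracting this from the derivative of (\ref{F}) yields
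\[
\Q(\partial_\sigma\Phi_{\alpha,\Omega}-\tilde\Phi,\Psi)=(\partial_\sigma F)\,\bar\Psi(R).
\]
Taking $\Psi\in\V_R$ shows that $\partial_\sigma\Phi_{\alpha,\Omega}-\tilde\Phi$ is a multiple of $\Phi$. Then the left side vanishes for all $\Psi$, which contradicts the simplicity of the zero.
\end{proof}

As a check, set formally $g=r^4$, $c=1$, $q=16\pi\rho r^4$ and insert the Newtonian velocity profile $\Phi/(\alpha_l-v)\propto r^{l-1}$ into (\ref{master}) and (\ref{I}). Then $A_l^2/I_l=16\pi(2l+1)^{-2}\int_0^R\rho r^{2l+2}dr$. For $m=l$ and $\alpha_l=1$, formula (\ref{rate}) becomes the rate given in \cite{lom}.

The number $\Omega_0$ in Theorem~\ref{t:main} depends on $l$ and $m$. To count all unstable modes of one rotating star we need a uniform statement.

\begin{theorem}\label{t:all}
\begin{enumerate}
\item[(i)] If $w(R)>0$, then $\kappa_l=\infty$ for all $l$. So every multipole with $l\ge2$ and $m\ne0$ is unstable for sufficiently small $\Omega>0$.
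\item[(ii)] If $w(R)=0$, the $\kappa_l$ are finite and decrease strictly to zero. There are $l_1$ and $\Omega_1>0$ such that the spectrum of $H_c$ is real for all $l\ge l_1$, all $m$ and all $\Omega<\Omega_1$. If no $\kappa_l$ equals $1$, the total number of linearly independent unstable modes is
\[
\sum_{l\ge2,\ \kappa_l>1}2l
\]
for all sufficiently small $\Omega>0$. In particular there is none if $\kappa_2<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The integral in (\ref{kappa}) diverges if $\Phi(R)\ne0$.

(ii) By Lemma~\ref{l:sing}, $\kappa_l\le C\max(\varepsilon,C_\varepsilon/n)$ for each $\varepsilon>0$, so $\kappa_l\to0$. The supremum in (\ref{kappa}) is attained because the operator $T$ above is compact. As $\|\Phi\|$ increases strictly with $l$, $\kappa_l$ decreases strictly. It remains to find $l_1$ and $\Omega_1$, for the count then follows by applying Theorem~\ref{t:main} to the finitely many $l<l_1$. From here on all constants are independent of $l$ and $m$.

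Consider an eigenvector with $\gamma>0$. By Lemma~\ref{l:bound}, $|\sigma|\le Cm\Omega$. By (\ref{W}) there is $R_1\ge R$ such that $U_1:=\Re U$ satisfies
\[
W_1^2\le U_1\le2\Lambda/r^2,\qquad-U_1'\ge\Lambda/r^3\qquad(r\ge R_1).
\]
Put $\Pi:=\psi_x-i\sigma\psi$ and $G:=|\Pi|^2-U_1|\psi|^2$. Since $\Pi_x=U\psi-i\sigma\Pi$,
\[
G_x=2\gamma\big(|\Pi|^2+U_1|\psi|^2-W_1\Im(\psi\bar\Pi)\big)-(\partial_xU_1)|\psi|^2\ge-(\partial_xU_1)|\psi|^2 .
\]
As $G$ tends to zero at infinity, we obtain for $r\ge R_1$
\begin{equation}\label{mor}
|\Pi|^2\le U_1|\psi|^2,\qquad\int_r^\infty\frac{|\psi(r_1)|^2}{r_1^3}\,dr_1\le\frac{2|\psi(r)|^2}{r^2}.
\end{equation}
In particular the minimum $\mu$ of $|\psi|^2$ on $[R_1,2R_1]$ is positive.

Let $f:=\Re(\bar\Phi P)$. As in Lemma~\ref{l:red},
\[
f(R)=\int_0^R\Big(g|\Phi'|^2+\frac{nr^2}c|\Phi|^2\Big)dr+\Re(B_\alpha+E_{\alpha,\Omega})(\Phi).
\]
By Lemma~\ref{l:sing}(i) and (\ref{Ebound}), this is non-negative for large $l$ and small $\Omega$. Choose $\Omega_1$ so small that also $|s|\le N/2$ on $[R,4R_1]$. On that interval (\ref{ident}) gives
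\[
f'\ge\tfrac12\mathcal E\ge\tfrac12\big(|P|^2/r^4+nr^2|\Phi|^2\big)\ge\sqrt n\,|f|/r .
\]
Hence $f(2R_1)\ge\mu/C$, and $f\ge(3/2)^{\sqrt n}\mu/C$ on $[3R_1,4R_1]$. On the other hand, $f\le C|\psi|^2$ there by (\ref{schr}) and the first inequality in (\ref{mor}). The second inequality now gives
\[
(3/2)^{\sqrt n}\mu\le C\int_{3R_1}^{4R_1}|\psi|^2dr\le C\mu ,
\]
which is impossible for large $l$.
\end{proof}

\section{Discussion and Open Problems}\label{s:disc}

Theorem~\ref{t:main} and Lemma~\ref{l:mode} prove, for slow rotation and away from the threshold, the picture suggested by the computations in \cite{yf,rk2}: {\it the radiating system is unstable exactly if the low-frequency equation has a mode outside its band}. According to the numerical results of \cite{yoshida,rk1}, both cases occur for $l=2$ among polytropes.

We next compare with \cite{beyer}. The three evolution equations used there are written for $h_0,h_1$ and $Z=h_0'-\partial_th_1$. They arise from (\ref{evol}) by eliminating $\beta y$ through (\ref{constr}) at all radii and discarding terms of second order. So their generator differs from $H$, and Theorem~\ref{t:group} makes no statement about it. However, the reported continuum does not result from this difference. In the notation of the arXiv version of \cite{beyer}, the coefficient $q_1$ contains $-4M/r$ where the evolution equation for $h_0$ has $+4M/r$. The latter sign agrees with (\ref{evol}). The discrepancy produces the term $8M\varpi/r$ in $q_3$. Without that term one finds for $r\to\infty$
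\[
p_3q_3/q_4=-iac\varpi r+O(1/r),\qquad q_2p_4/q_4=iac\varpi r+O(1/r),
\]
while $p_2$ and $p_3(p_4/q_4)'$ are $O(1/r)$. Then the coefficient of $h_0'$ in the decoupled equation tends to zero, and the two exponents at infinity add up to zero. The region with two exponentially decaying solutions, from which the continuum was deduced, is therefore absent.

The question raised in \cite{beyer} about higher order corrections is a serious one in any case, since the rate (\ref{rate}) is much smaller than $\Omega^2$. It has the following partial answer. In locating the zeros of $F$, and in excluding other kernels of $\Q_{\alpha,\Omega}$ with $|\alpha|\le C_0$, we used nothing about $E_{\alpha,\Omega}$ except (E). {\it So any further terms with property (E) can be added to the form without changing the criterion, the number of unstable frequencies in that range, or formula (\ref{rate}).} Examples are real relative changes of order $\Omega^2$ in the coefficients $g$ and $nr^2/c$ of $Q_\alpha$. Some condition expressing conservation of energy is necessary, because an artificial uniform damping of order $\Omega^2$ would remove the instability.

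Three problems remain open. First, we have not decided the threshold case $\kappa_l=1$. Second, for $\kappa_l<1$ we have excluded exponential growth but have not shown that solutions are bounded. Third, the coupling to polar perturbations and the higher order terms that raise the order of the radial equation \cite{kh} are not covered by (E). There is evidence that they replace the band by discrete modes \cite{law,kraav}. Indeed, in the full theory instability is expected for all large $m$ \cite{friedman,fm}, in contrast to Theorem~\ref{t:all}(ii). That theorem should therefore be read as a precise limit on what the purely axial equations describe, and not as a statement that real stars are stable.

\section{Appendix}
\subsection{Conventions}

We use geometrical units. A prime denotes $d/dr$, except on $\Delta$. The letter $C$ denotes positive constants, which may depend on the non-rotating star and, unless stated otherwise, on $l$ and $m$. In estimates at fixed $\Omega$ they may also depend on $\Omega$. Forms are linear in the first argument and are identified with the operators representing them. We write $Q(\Phi):=Q(\Phi,\Phi)$. Cutting off with functions of $r/\varepsilon$ and $\varepsilon r$ shows that the functions of compact support in $(0,\infty)$ are dense in $\V$. For $\Phi\in\V$ the function $r^3|\Phi|^2$ is bounded, since its derivative is integrable. For the analytic Fredholm theorem and other standard operator theory see \cite{rs}.

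\subsection{Auxiliary Theorems}

We use two published results.
\begin{itemize}
\item {\it Gearhart-Pr\"uss} \cite[Theorem V.1.11]{en}. A strongly continuous semigroup on a Hilbert space decays exponentially in norm if the resolvent of its generator exists and is uniformly bounded in the open right half-plane.
\item {\it Plemelj-Privalov} \cite[Chapter 2]{musk}. Let $0<\theta<1$ and $f\in C^\theta(\mathbb R)\cap L^1(\mathbb R)$. In each half-plane $\int f(\xi)(\xi-\zeta)^{-1}d\xi$ is bounded and $\theta$-H\"older continuous up to the real axis, with constants $C(\|f\|_{C^\theta}+\|f\|_{L^1})$. At a zero of $f$ both boundary values equal the absolutely convergent integral. (The classical statement is local. The part of the integral away from $\Re\zeta$ is controlled by $\|f\|_{L^1}$.)
\end{itemize}

For $0<r\le R$ and $\alpha\notin\Sigma$ define
\begin{equation}\label{logvar}
e^\xi:=\frac{v-v_0}{v_R-v_0},\quad z=e^\zeta:=\frac{\alpha-v_0}{v_R-v_0},\quad\phi:=r^{3/2}\Phi,\quad\tilde q:=\frac q{r^3v'},
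\end{equation}
where $|\Im\zeta|\le\pi$. The function $q/r^4$ is H\"older continuous on $[0,R]$ and positive on $[0,R)$. Hence its weighted average $gv'/r^5=r^{-5}\int_0^rq$ is H\"older continuous and positive on $[0,R]$. It follows that $r\,d\xi/dr$ lies between two positive constants. It also follows that $\tilde q$ is bounded, is uniformly H\"older continuous in $\xi\in(-\infty,0]$, and has a positive lower bound on $(-\infty,-\delta]$ for each $\delta>0$. Moreover,
\begin{equation}\label{equiv}
\int|\phi|^2d\xi\le C\int_0^Rr^2|\Phi|^2dr,\qquad\int|\phi_\xi|^2d\xi\le C\int_0^R(r^4|\Phi'|^2+r^2|\Phi|^2)\,dr .
\end{equation}

\begin{lemma}\label{l:sing}
\begin{enumerate}
\item[(i)] For $\alpha\notin\Sigma$ we have $B_\alpha(\Phi,\Psi)=B^0_\alpha(\Phi,\Psi)-L(\alpha)\Phi(R)\bar\Psi(R)$, where for every $\varepsilon>0$
\begin{equation}\label{small}
|B^0_\alpha(\Phi)|+|\Phi(R)|^2\le\int_0^R(\varepsilon r^4|\Phi'|^2+C_\varepsilon r^2|\Phi|^2)\,dr
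\end{equation}
with $C_\varepsilon$ independent of $\alpha$ and $l$. The function $L\ge0$ is bounded outside each neighbourhood of $v_R$. It vanishes if $w(R)=0$, and it tends to infinity for $\alpha\to v_R$ if $w(R)>0$.
\item[(ii)] For $\alpha\to v_R$, $\alpha\notin\Sigma$, the form $B_\alpha$ converges in norm to $B_{v_R}$ on $\V_R$. If $w(R)=0$, it does so on $\V$.
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity we may take $\alpha$ non-real, and by polarization $\Psi=\Phi$. With $f:=\tilde q|\phi|^2$,
\[
B_\alpha(\Phi)=\int_{-\infty}^0\frac{f(\xi)\,e^\xi}{e^\xi-z}\,d\xi=\int_{-\infty}^0\frac{f(\xi)}{\xi-\zeta}\,d\xi+\int_{-\infty}^0f(\xi)\,k(\xi-\zeta)\,d\xi .
\]
Here $k(\xi):=(1-e^{-\xi})^{-1}-\xi^{-1}$ is bounded and Lipschitz continuous on the strip $|\Im\xi|\le\pi$. Let $\theta<1/2$ be a H\"older exponent of $\tilde q$. We use the interpolation inequality
\[
\|\phi\|^2_{C^\theta}\le\varepsilon\|\phi_\xi\|_{L^2}^2+C_\varepsilon\|\phi\|_{L^2}^2 .
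\]
Together with (\ref{equiv}) it bounds $\|f\|_{C^\theta}+\|f\|_{L^1}+|\phi(0)|^2$ by an expression of the form of the right side of (\ref{small}).

Extend $f$ to $\xi>0$ by $f(0)\max(1-\xi,0)$ and apply the Plemelj-Privalov theorem. The extension contributes
\[
f(0)\int_0^1\frac{1-\xi}{\xi-\zeta}\,d\xi=f(0)\big(\log^+(1/|\zeta|)+O(1)\big).
\]
This proves (i) with $L(\alpha):=R^3\,\tilde q|_{r=R}\log^+(1/|\zeta|)$. In the situation of (ii) we have $f(0)=0$, and the same theorem gives $|B_\alpha(\Phi)-B_{v_R}(\Phi)|\le C|\zeta|^\theta\|\Phi\|^2$ for small $\zeta$.
\end{proof}

\begin{lemma}\label{l:coer}
\begin{enumerate}
\item[(i)] $Q_1(\Phi)>0$ for all $\Phi\in\V\setminus\{0\}$.
\item[(ii)] Let $\alpha\notin\Sigma$ and $\Re\alpha>v_0$, and define $r_c$ by $v(r_c)=\min(\Re\alpha,v_R)$. If $\Phi(r_c)=0$, then $\|\Phi\|^2\le C\Re Q_\alpha(\Phi)$. For each $\delta>0$ the constant is uniform for $r_c\in(0,R-\delta]\cup\{R\}$.
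\end{enumerate}
\end{lemma}
\begin{proof}
Let $f:=\alpha_1-v$ with a real constant $\alpha_1$. Where $f>0$, equation (\ref{hartle}) gives Jacobi's identity
\[
g|\Phi'|^2-\frac{q|\Phi|^2}f=g\Big|\Phi'-\frac{f'}f\Phi\Big|^2+\Big(\frac{gf'}f|\Phi|^2\Big)'.
\]
Take $\alpha_1=1$ and $\Phi$ of compact support, and integrate. By density, $Q_1(\Phi)\ge n\int r^2|\Phi|^2/c$ on $\V$. This proves (i).

For (ii) take $\alpha_1>\Re\alpha$ and integrate over $(0,r_c)$. The boundary terms vanish because $gf'=O(r^5)$ and $\Phi(r_c)=0$. Letting $\alpha_1\downarrow\Re\alpha$ we get
\[
\int_0^{r_c}\frac{q|\Phi|^2}{\Re\alpha-v}\,dr\le\int_0^{r_c}g|\Phi'|^2dr .
\]
The real part of $1/(v-\alpha)$ is at least $-1/(\Re\alpha-v)$ on $(0,r_c)$ and is non-negative on $(r_c,R)$. Hence $\Re Q_\alpha(\Phi)\ge n\int r^2|\Phi|^2/c$. On the other hand, either $\Phi(R)=0$ or $L(\alpha)$ is bounded, so Lemma~\ref{l:sing}(i) gives
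\[
\Re Q_\alpha(\Phi)\ge\tfrac12\|\Phi\|^2-C\int_0^Rr^2|\Phi|^2dr .
\]
The two inequalities together imply (ii).
\end{proof}

\end{document}
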